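\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Three generators for arithmetic groups]{Three Generators for Arithmetic Groups, without the Classification}
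\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 20F05, 11F06; Secondary 22E40}

\begin{abstract}
We give a short proof of the theorem of Sharma and Venkataramana that a non-uniform irreducible lattice of higher rank is virtually generated by three elements. The classification of simple groups over number fields is not used.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the following theorem of Sharma and Venkataramana \cite{SV}.

\begin{theorem}\label{main}
Let $G$ be a connected $\Q$-simple algebraic group of $\Q$-rank at least one and real rank at least two. Then every arithmetic subgroup $\Gamma_0$ of $G(\Q)$ has a subgroup of finite index generated by three elements.
\end{theorem}

The same conclusion follows for a non-cocompact irreducible lattice in a connected semi-simple Lie group with finite centre and real rank at least two. By the arithmeticity theorem \cite{Ma}, a subgroup of finite index in such a lattice maps with finite kernel onto a group $\Gamma_0$ as above, and one lifts the three generators. For $SL_n(\Z)$, $n\geq 3$, Meiri \cite{Me} has shown that two generators suffice. We know of no proof of Theorem \ref{main} in general other than that of \cite{SV}.

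As in \cite{SV}, we look for three elements such that the group $\Gamma$ they generate meets two opposite unipotent radicals $U$ and $U^-$ in lattices. A theorem of Tits, Vaserstein, Raghunathan and Venkataramana (Theorem \ref{unip}) then says that $\Gamma$ has finite index. The difficulty is to get these lattices out of so few elements. In \cite{SV} one conjugates a unipotent element by an integral element of the Levi subgroup $M$. This works when a certain torus has weights of multiplicity one, a condition which is checked in the tables of Tits, Langlands and Shahidi. The groups for which it fails are treated family by family.

We divide the proof into three parts. In $\Q$-rank at least two, one commutator is enough (Section \ref{higher}). In $\Q$-rank one, let $H$ be the identity component of the Zariski closure of $M(\Z)$. We take a generic element $g\in\Gamma_0$ as one of the generators. If $H$ is not abelian, then an element of $H(\Z)$ and its conjugate by $g$ make the Lie algebra of $\Gamma\cap U$ stable under $H$, and $\mathfrak{sl}_2$-theory shows that this Lie algebra is large. If $H$ is a torus, we show instead that the part of $\Gamma$ in the centre of $U^-$ spans a subspace stable under the {\bf Levi component of $g$}. That component need not lie in $\Gamma$, and it is generic in all of $M$. So the only multiplicity one statement needed is that root spaces over $\C$ are lines. Both arguments in rank one rest on Lemma \ref{levi}, which produces subgroups of $G$ from $H$-stable subspaces.

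Several ideas are borrowed. The group $H$ comes from \cite{SV}, and Lemma \ref{generic} and Proposition \ref{criterion} are variants of statements in \S 3 and \S 2.4 there (we cite the arXiv version). The generators in Section \ref{higher} generalise those used for $SL_3(D)$ in \cite[\S 4.1.2]{SV}. The conjugation in Case 2 of \S\ref{torus} is modelled on \cite[\S 2.3]{SV}. No result of \cite{SV} is assumed. Generation by the conjugates of a unipotent element under a generic one occurs also in \cite{Me}, and the division according to whether $H$ is abelian occurs, for another purpose, in \cite{V2}. The symmetry argument in Lemma \ref{levi} is the classical one which gives the uniqueness of the Levi-Civita connection.

We close the introduction by fixing notation. All groups are subgroups of some $SL_n$, and a $\Q$-simple group may have finite centre. Lie algebras are real unless complexified, and are denoted by gothic letters. A vector or subspace is {\bf rational} if it is defined over $\Q$. We write $gx$ for $\mathrm{Ad}(g)x$. Following \cite{SV}, $\Gamma\geq\Delta$ means that $\Gamma\cap\Delta$ has finite index in $\Delta$. A property holds for {\bf generic} elements if it holds on a non-empty Zariski open set.

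We use freely the structure theory in \cite{BT} and the following standard facts (see \cite{B}, \cite{R1}). Surjective $\Q$-morphisms take arithmetic subgroups to arithmetic subgroups. Arithmetic subgroups are virtually neat, are cocompact in $\Q$-anisotropic reductive groups, and are Zariski dense in isotropic $\Q$-simple groups. Throughout, $G$ and $\Gamma_0$ are as in Theorem \ref{main}.

\section{General results}

\subsection{Unipotent subgroups}
Let $\Gamma$ be a subgroup of an arithmetic subgroup of $G(\Q)$, and let $U$ be a unipotent $\Q$-subgroup. Denote by $\fu_\Gamma$ the Lie algebra of the Zariski closure of $\Gamma\cap U$. It is a rational subalgebra of $\fu$, stable under the elements of $\Gamma$ which normalise $U$. By \cite[Theorem 2.1]{R1}, $\Gamma\cap U$ is arithmetic in its Zariski closure. Hence, for a $\Q$-subgroup $V\subset U$, we have $\Gamma\geq V(\Z)$ if and only if $\fv\subset\fu_\Gamma$.

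The next theorem is due to Tits \cite{T}, Vaserstein \cite{Va}, Raghunathan \cite{R2} and Venkataramana \cite{V1}. See \cite[Theorem 1]{V2} for this formulation. It is the only deep result used in the proof of Theorem \ref{main}, and \cite{SV} relies on it too.

\begin{theorem}\label{unip}
Let $U$ and $U^-$ be the unipotent radicals of two opposite proper parabolic $\Q$-subgroups of $G$. If $\Gamma\geq U(\Z)$ and $\Gamma\geq U^-(\Z)$, then $\Gamma$ is arithmetic.
\end{theorem}

In $\Q$-rank one, any two distinct proper parabolic $\Q$-subgroups are opposite. This gives the following.

\begin{corollary}\label{one}
Suppose that $G$ has $\Q$-rank one. If $\Gamma\geq U(\Z)$ and some element of $\Gamma$ does not normalise $U$, then $\Gamma$ is arithmetic.
\end{corollary}

\subsection{Root vectors}
Let $K$ be $\Q$ or $\R$, and let $\fg_\rho$ be the weight spaces of a maximal $K$-split torus. Let $\gamma$ be a root and $x\in\fg_\gamma$ a non-zero $K$-rational vector. The Jacobson--Morozov theorem gives an $\mathfrak{sl}_2$-triple $(x,[x,x'],x')$ over $K$ with $x'\in\fg_{-\gamma}$. Its middle term is tangent to a split torus commuting with the maximal one, and is orthogonal to $\ker\gamma$ for the Killing form. So it is the coroot $\gamma^\vee$. The representation theory of $\mathfrak{sl}_2$ now shows that
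\begin{align}
&[x,\fg_{\rho-\gamma}]=\fg_\rho &&\text{if } \langle\rho,\gamma^\vee\rangle>0,\label{onto}\\
&(\ad x)^n:\fg_\rho\to\fg_{\rho+n\gamma}\text{ is bijective} &&\text{if } \langle\rho,\gamma^\vee\rangle=-n<0.\label{bij}
\end{align}
We keep the notation $x'$, and write $w_x=\exp(-x')\exp(x)\exp(-x')$ for the Weyl element of the triple.

\subsection{Generic elements}

\begin{lemma}\label{generic}
Let $R$ be a connected reductive subgroup of $G$, let $x\in\fg$, and let $\fw$ be the complex span of $Rx$. Suppose that $\fw$ is a Lie algebra, generated by those weight spaces in $\fw$ of a maximal torus $T\subset R$ which are one dimensional. Then for generic $c\in R$ the vectors $c^ix$, $i\in\Z$, generate $\fw$.
\end{lemma}

\begin{proof}
The condition on $c$ is open, so one example suffices. Since $Rx$ spans $\fw$ and $R$ is connected, some $c_0x$ with $c_0\in R$ has a non-zero component in each one dimensional weight space. Let $\tau\in T$ separate the weights of $\fw$. The span of the $\tau^ic_0x$ contains these components, so $c=c_0^{-1}\tau c_0$ will do.
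\end{proof}

In particular, the lemma applies with $\fw=\fr_\C$ when $R$ is $\Q$-simple and $x\in\fr$ is rational and non-zero.

\section{Preliminary results on groups of rank one}\label{prelim}

\subsection{Notation}
In this section $G$ has $\Q$-rank one. Let $S$ be a maximal $\Q$-split torus, $M$ its centraliser, and $P=MU$ and $MU^-$ the two minimal parabolic $\Q$-subgroups containing $M$. The coroot $h$ of the longest positive root has eigenspaces $\fg_k$, $-2\leq k\leq 2$, with
\[
\fm=\fg_0,\qquad \fu=\fg_1\oplus\fg_2,\qquad \fu^-=\fg_{-1}\oplus\fg_{-2}.
\]
Here $\fg_2$ is non-zero and central in $\fu$, while $\fg_1$ may vanish. By \eqref{onto}, $[x,\fm]=\fg_k$ for every non-zero rational $x\in\fg_k$, $k\neq0$. So $M$ acts irreducibly over $\Q$ on $\fg_k$. Likewise $[\fg_1,\fg_1]=\fg_2$ if $\fg_1\neq0$. Since $\fu$ and its dual $\fu^-$ generate $\fg$, a non-trivial connected subgroup of $M$ acts non-trivially on $\fu$.

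Let $H$ be the identity component of the Zariski closure of $M(\Z)$. It is normalised by every element of $G(\Q)$ which normalises $M$, and so it is normal in $M$. The group $M/SH$ is $\Q$-anisotropic and its arithmetic subgroups are finite. Hence its real points are compact. As $G$ has real rank at least two, $H\neq1$.

Let $\fq$ be the Lie algebra of $SH$, an ideal of $\fm$. Choose a Cartan involution $\theta$ of $\fg$ with $\theta h=-h$, so that $\theta\fg_k=\fg_{-k}$. For $X\in\fm$, the element $X-\theta X$ is diagonalisable over $\R$, so it vanishes in the compact quotient:
\begin{equation}\label{compact}
X-\theta X\in\fq\qquad (X\in\fm).
\end{equation}
In particular $\theta\fq=\fq$. A subspace of $\fg_k$ is $H$-stable exactly when it is $\fq$-stable.

Choose a maximal abelian subspace $\fa\ni h$ of the $(-1)$-eigenspace of $\theta$. We call the roots $\rho$ of $\fa$ {\bf real roots}, and call $\rho(h)$ the {\bf level} of $\rho$. We order them so that those of positive level are positive. By \eqref{compact}, the ideal $\fq$ contains $\fa$, and hence all real root spaces of level $0$.

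\begin{lemma}\label{roots}
{\rm (a)} If a rational $H$-stable subspace of $\fg_k$, $k>0$, contains a real root space, then it is all of $\fg_k$.

{\rm (b)} If $H$ acts trivially on $\fg_2$, then the system of real roots is irreducible, and $\fg_2$ is the root space of its highest root.
\end{lemma}

\begin{proof}
(a) The $\fq$-module generated by a real root space is stable under the centraliser of $\fa$, which together with $\fq$ spans $\fm$. So the largest $M$-stable subspace of the given one is non-zero. It is rational, and therefore equals $\fg_k$.

(b) Here $\fa\subset\fq$ acts on $\fg_2$ by scalars, so there is just one real root of level $2$. On the other hand, since $G$ is $\Q$-simple, a non-zero rational vector of $\fg_2$ has a non-zero projection to every simple factor of $\fg$.
\end{proof}

A generic element of $H$ lies in a maximal torus $T$ of $H$ and separates the weights of $T$ on $\fg_\C$. Fix such an element $t$ in a neat arithmetic subgroup of $H$. Then every power $t^r$, $r\geq1$, still separates these weights. Thus {\it $t^r$ and $T$ have the same stable subspaces and the same fixed vectors in $\fg_\C$.}

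\subsection{Admissible subspaces}
Let $\fx$ be a non-zero rational $H$-stable subspace of $\fg_k$, where $k=1$ or $2$. Call $\fx$ {\bf admissible} if $k=2$, or if $k=1$, $[\fx,\fx]\neq0$ and
\begin{equation}\label{adm}
[[\fx,\fx],\theta\fx]\subset\fx.
\end{equation}
Note that \eqref{adm} holds trivially when $k=2$.

\begin{lemma}\label{levi}
Let $\fx\subset\fg_k$ be admissible. Then $\fx$ and $\theta\fx$ generate the Lie algebra $\fl$ of a $\Q$-simple subgroup $L=L(\fx)$ which contains $S$ and is normalised by $H$, and $\fl\cap\fu=\fx+[\fx,\fx]$. Moreover:

{\rm (a)} if $x\in\fx$ is rational and non-zero, then $x'\in\theta\fx$ and $w_x\fx=\theta\fx$;

{\rm (b)} if $H$ acts non-trivially on $\fx$, then $(L\cap M)(\Z)$ is infinite and $L$ has real rank at least two.
\end{lemma}

\begin{proof}
For $x,y,z\in\fx$, let $F(x,y,z)$ be the class of $[[x,\theta y],z]$ modulo $\fx$. By \eqref{compact} we have $[x,\theta y]+[y,\theta x]\in\fq$, so $F$ is skew in $x,y$. By the Jacobi identity and \eqref{adm},
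\[
[[x,\theta y],z]-[[z,\theta y],x]=[[x,z],\theta y]\in\fx,
\]
so $F$ is symmetric in $x,z$. But no character of the symmetric group $S_3$ takes different values on two transpositions. Hence $F=0$. It follows that $\fx+\theta\fx$ is stable under triple brackets, so that
\[
\fl=\theta[\fx,\fx]+\theta\fx+[\fx,\theta\fx]+\fx+[\fx,\fx].
\]

Let $x\in\fx$ be rational and non-zero. The rational bijection $(\ad x)^2:\fg_{-k}\to\fg_k$ maps $\theta\fx$ into $\fx$, and hence onto $\fx$. It takes $x'$ to $-2x$. Therefore $\theta\fx$ is rational and contains $x'$, and $h\in\fl$. Thus $\fl$ is the Lie algebra of a $\Q$-group $L\supset S$ generated by unipotent $\Q$-subgroups. As $\fl$ is $\theta$-stable, $L$ is reductive. So it is a product of isotropic $\Q$-simple factors, and there is only one factor because $G$ has $\Q$-rank one. It is normalised by $H$, since $\fx$ and $\theta\fx$ are $\fq$-stable. The element $w_x\in L$ interchanges $\fl\cap\fg_k=\fx$ and $\fl\cap\fg_{-k}=\theta\fx$. This proves (a).

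The connected group $H$ acts on $L$ by inner automorphisms which centralise $S$. If this action is non-trivial, then $H(\Z)$ has infinite image in the adjoint group of $L$, and so $(L\cap M)(\Z)$ is infinite. Then $(L\cap M)/S$ is non-compact over $\R$, which proves (b).
\end{proof}

We shall verify \eqref{adm} by means of the following test.

\begin{lemma}\label{test}
Let $\fx\subset\fg_1$ be rational and $H$-stable, with $[\fx,\fx]\neq0$. Suppose that $\fx$ is generated as a $\fq$-module by real root vectors $y$, each of which satisfies $[\fx,\fx]=[y,\fx\cap\fg_\mu]$ for some real root $\mu$ other than its own. Then $\fx$ is admissible.
\end{lemma}

\begin{proof}
The $y\in\fx$ with $[[\fx,\fx],\theta y]\subset\fx$ form a $\fq$-submodule, so it is enough to consider one of the given generators $y$. For $z\in\fx\cap\fg_\mu$ we have
\[
[[y,z],\theta y]=[[y,\theta y],z]+[y,[z,\theta y]].
\]
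Now $[y,\theta y]\in\fq$ by \eqref{compact}, and $[z,\theta y]\in\fq$ because it has non-zero weight and level $0$. So both terms lie in $\fx$.
\end{proof}

\subsection{A criterion for arithmeticity}\label{choice}
Let $e\in\fg_2$ be rational and non-zero, and put $w=w_e$. The product map $U\times M\times U\to UMwU$ is an isomorphism onto an open subset of $G$, and this subset contains $G(\Q)\setminus P(\Q)$. Let $\Omega\subset M$ be any non-empty Zariski open set. By Lemma \ref{generic} and the density of $\Gamma_0$, there is an element $g=u_1mwu_2$ of $\Gamma_0$ such that $m\in\Omega$ and the vectors $g^ie$ generate $\fg$. We may replace $\Gamma_0$ and $g$ by their conjugates under $u_1^{-1}$, which fixes $e$. We then have
\begin{equation}\label{g}
g=mwu\in\Gamma_0,\quad m\in\Omega,\quad u\in U,\quad\text{and the $g^ie$ generate $\fg$.}
\end{equation}

\begin{proposition}\label{criterion}
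Let $\Gamma\subset\Gamma_0$ be a subgroup containing $g$. Suppose that $\fu_\Gamma$ contains $\fg_2$, and also contains an admissible subspace $\fx$ on which $H$ acts non-trivially. Then $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
By Corollary \ref{one} it suffices to show that $\fg_1\subset\fu_\Gamma$, and we may assume $\fg_1\neq0$. Since $e\in\fu_\Gamma$, the group $\Gamma$ is Zariski dense by \eqref{g}. Put $L=L(\fx)$.

Let $\sigma\in\Gamma\setminus P$, say $\sigma\in vMwU$ with $v\in U(\Q)$, and put $\Gamma'=v^{-1}\Gamma v$. As $\fg_2+\fx$ is an ideal of $\fu$, it lies in $\fu_{\Gamma'}$, and so $\Gamma'\geq(L\cap U)(\Z)$. Further, $\fu^-_{\Gamma'}$ contains $v^{-1}\sigma\fg_2=\fg_{-2}$, which meets $\fl$ non-trivially. Corollary \ref{one}, applied in $L$, gives $\Gamma'\geq L(\Z)$. For $\sigma=g$ this says that $\Gamma\geq L(\Z)$.

Hence, for all $\lambda$ in a subgroup of finite index in $(L\cap M)(\Z)$, the commutator $v\lambda v^{-1}\lambda^{-1}$ lies in $\Gamma\cap U$. Its image in $\fu/\fg_2=\fg_1$ is $(1-\lambda)\bar v$, where $\bar v$ is the image of $v$. Let $H_1$ be the identity component of the Zariski closure of $(L\cap M)(\Z)$. As $\sigma$ varies, the $\bar v$ span $\fg_1$. So $\fu_\Gamma$ contains the span of all $(1-\lambda)\fg_1$ with $\lambda\in H_1$.

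By Lemma \ref{levi}, $H_1$ is a non-trivial normal subgroup of $H$. It is normal in $M$, since the reductive group $M$ is generated by $H$ and the centraliser of $H$. The above span is therefore non-zero, rational and $M$-stable, and so equals $\fg_1$.
\end{proof}

\section{Groups of $\Q$-rank $\geq2$}\label{higher}

In this section the roots are those of a maximal $\Q$-split torus. The Dynkin diagram is a tree with at most one multiple edge. So it has an end node $\gamma$ whose neighbour $\delta$ satisfies $\langle\delta,\gamma^\vee\rangle=-1$. Let $MU$ and $MU^-$ be the opposite maximal parabolic $\Q$-subgroups defined by $\gamma$. The other simple roots form a connected diagram. Hence all the root spaces in $\fm$ belong to a single $\Q$-simple normal subgroup $R$ of $M$.

Choose non-zero rational vectors $x\in\fg_\gamma$ and $d\in\fg_\delta$, and put $y=[x,d]$. Since $\gamma-\delta$ is not a root,
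\begin{equation}\label{brackets}
[x',y]=d,\qquad [d',y]=\langle\gamma,\delta^\vee\rangle x\neq0.
\end{equation}
By Lemma \ref{generic} there is $c\in R\cap\Gamma_0$ such that the $c^id$ generate $\fr$. For a suitable $n\geq1$, the group
\[
\Gamma=\langle \exp(ny),\ \exp(nx'),\ c\rangle
\]
lies in $\Gamma_0$. We show that it is arithmetic.

The roots $\gamma+\delta$ and $-\gamma$ are the reflections of $\delta$ and $\gamma$ in $\gamma$. So $y$ and $x'$ lie in the Lie algebra of one unipotent $\Q$-subgroup, and by \eqref{brackets} a power of $\exp d$ lies in $\Gamma$. By the choice of $c$, the group $\Gamma\cap R$ is then Zariski dense in $R$. Consequently $\fu_\Gamma$ and $\fu^-_\Gamma$ are $\fr$-stable.

By \eqref{brackets}, $\fu_\Gamma$ contains $x$. By \eqref{onto} it contains $[x,\fg_\delta]=\fg_{\gamma+\delta}$, and then $[d',\fg_{\gamma+\delta}]=\fg_\gamma$. If $\rho\neq\gamma$ is a root occurring in $\fu$, choose a simple root $\beta$ with $\langle\rho,\beta^\vee\rangle>0$, so that $\fg_\rho=[\fg_\beta,\fg_{\rho-\beta}]$. Induction on the height now gives $\fu_\Gamma=\fu$. The same argument, starting from $x'\in\fu^-_\Gamma$, gives $\fu^-_\Gamma=\fu^-$. By Theorem \ref{unip}, $\Gamma$ is arithmetic. This proves Theorem \ref{main} for these groups.

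\section{Groups of $\Q$-rank one}

We return to the notation of Section \ref{prelim}.

\subsection{The group $H$ is not abelian}
The commutator subgroup of $H(\Z)$ is an infinite discrete subgroup of $[H,H](\R)$, so there are real roots of level $0$. The rational vector $h$ has a non-zero projection to each simple factor of $\fg$. Hence there are adjacent simple real roots $\delta$ and $\gamma$, of levels $0$ and $j>0$ respectively. If $\fg_1\neq0$, then $\fg_2=[\fg_1,\fg_1]$ contains no simple root space, and so $j=1$. Thus $\fg_j$ always generates $\fu$.

Fix any $e$ and $w$ as in \S\ref{choice}. Choose $X\in\ft_\C\cap[\fh,\fh]_\C$ with a non-zero projection to each simple factor of $[\fh,\fh]_\C$. The $M$-orbit of $w^{-1}X$ spans $[\fh,\fh]_\C$. So, for generic $m\in M$, the vector $(mw)^{-1}X$ has a non-zero component in every root space of $T$ in $\fh_\C$. Choose $g=mwu$ as in \eqref{g}, with $m$ generic in this sense. Choose also a rational $x\in\fg_j$ with a non-zero component in $\fg_\gamma$. For a suitable $r\geq1$, the group
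\[
\Gamma=\langle t^r,\ \exp(rx),\ g\rangle
\]
lies in $\Gamma_0$. We show that it is arithmetic.

Let $\fv_1$ be the projection of $\fu_\Gamma$ to $\fg_1$, and let $\fv_2=\fu_\Gamma\cap\fg_2$. Then $[\fv_1,\fv_1]\subset\fv_2$ and $x\in\fv_j$. Both $t^r$ and
\[
g^{-1}t^rg=u^{-1}\cdot(mw)^{-1}t^r(mw)\cdot u
\]
lie in $\Gamma\cap P$, and $U$ acts trivially on $\fu/\fg_2$ and on $\fg_2$. So the complexified spaces $\fv_i$ are stable under $T$ and under $(mw)^{-1}T(mw)$. Their stabiliser in $\fh_\C$ contains $\ft_\C$ and $(mw)^{-1}X$, and hence every root space. Thus $\fv_1$ and $\fv_2$ are $H$-stable.

In particular they are $\fa$-stable, so there is a non-zero $y\in\fv_j\cap\fg_\gamma$. Put $n=-\langle\delta,\gamma^\vee\rangle\geq1$. For any such $y$, \eqref{bij} gives
\begin{equation}\label{full}
(\ad y)^n\fg_\delta=\fg_{\delta+n\gamma}.
\end{equation}
So $nj\leq2$. Since $\fg_\delta\subset\fq$, the space \eqref{full} lies in $\fv_{nj}$, and Lemma \ref{roots}(a) shows that $\fv_{nj}=\fg_{nj}$. If $n=1$, it follows that $\fu_\Gamma=\fu$, and Corollary \ref{one} applies. Otherwise $n=2$ and $j=1$, and $\fu_\Gamma=\fv_1\oplus\fg_2$.

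\medskip
{\it Case 1. $H$ acts non-trivially on $\fg_2$.} Apply Proposition \ref{criterion} with $\fx=\fg_2$.

\medskip
{\it Case 2. $H$ acts trivially on $\fg_2$.} By Lemma \ref{roots}(b), $\fg_2=\fg_{\delta+2\gamma}$ and $\delta+2\gamma$ is the highest real root. So $\gamma$ and $\delta$ are the only simple roots, and the roots of level $1$ are $\gamma$ and $\gamma+\delta$. Since $\langle\gamma+\delta,\delta^\vee\rangle>0$, the $\fq$-module $\fv_1$ is generated by $\fv_1\cap\fg_\gamma$. For every non-zero $y$ in this subspace, \eqref{full} gives $\fg_2=[y,\fv_1\cap\fg_{\gamma+\delta}]$. By Lemma \ref{test}, $\fv_1$ is admissible. The group $H$ acts non-trivially on it, as $[\fg_\delta,y]\neq0$. Apply Proposition \ref{criterion} with $\fx=\fv_1$.

\subsection{The group $H$ is a torus}\label{torus}
Now $T=H$ is central in $M$. As $\fq$ is abelian, there is no real root of level $0$.

\begin{lemma}\label{exist}
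There is an admissible subspace $\fx$ on which $H$ acts non-trivially and irreducibly over $\Q$. If $H$ acts non-trivially on $\fg_2$, we may take $\fx\subset\fg_2$.
\end{lemma}

\begin{proof}
If $H$ acts non-trivially on $\fg_2$, take any non-trivial irreducible constituent of $\fg_2$. Otherwise let $\fx$ be a non-trivial irreducible constituent of $\fg_1$. By Lemma \ref{roots}(b), the highest real root involves all the simple roots and has level $2$. There are at least two simple roots, each of positive level. So the real roots form a system of type $A_2$, with simple roots $\beta_1,\beta_2$ of level $1$.

Write a non-zero rational $x\in\fx$ as $x_1+x_2$, with $x_i\in\fx\cap\fg_{\beta_i}$. Neither $x_i$ vanishes, since $[x,\fm]=\fg_1$. So $[x_1,x_2]\neq0$ by \eqref{bij}. The $H$-orbits of $x_1$ and $x_2$ span $\fx$. Hence $[\fx,\fx]$ is spanned by the vectors
\[
[\lambda x_1,\mu x_2]=[x_1,\lambda^{-1}\mu x_2]=[\mu^{-1}\lambda x_1,x_2],\qquad \lambda,\mu\in H(\R),
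\]
where we have used that $H$ acts trivially on $\fg_2$. Lemma \ref{test} applies.
\end{proof}

Fix such an $\fx$, and put $L=L(\fx)$ and $N=L\cap U$. Thus $N/[N,N]$ is identified with $\fx$.

\begin{lemma}\label{two}
Every arithmetic subgroup of $G(\Q)$ contains elements $a\in t^rU$, for some $r\geq1$, and $b\in L\setminus P$ such that $\langle a,b\rangle\geq L(\Z)$.
\end{lemma}

\begin{proof}
Let $x\in\fx$ be rational and non-zero, so that $w_x\in L$. The given arithmetic group meets $L$ in a Zariski dense subgroup. So it contains an element $b=n_1m_1w_xn_2$, with $n_1,n_2\in N$ and $m_1\in L\cap M$, such that $n=n_2n_1$ has a non-zero image $\bar n$ in $\fx$. It also contains $a=n_1sn_1^{-1}$, where $s=t^r$ for a suitable $r$. Put $s_*=w_x^{-1}sw_x\in H$. Since $s$ is central in $M$,
\[
n_1^{-1}an_1=s,\qquad n_1^{-1}(b^{-1}ab)n_1=n^{-1}s_*n.
\]
The commutator of $a$ and $b^{-1}ab$ therefore lies in $N$, and its image in $\fx$ is $(s-1)(s_*-1)\bar n$. This is not zero, because $s$ and $s_*$ have the same fixed vectors as $H$.

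Put $\Lambda=\langle a,b\rangle$. The image of $\fn_\Lambda$ in $\fx$ is non-zero, rational and $s$-stable, so it is all of $\fx$. Hence $\fn_\Lambda=\fn$. Now apply Corollary \ref{one} to $\Lambda\cap L$.
\end{proof}

Choose a non-zero rational $e\in\fl\cap\fg_2$, and put $w=w_e$. The abelian Lie algebra $(\fg_{-2})_\C$ is spanned by $Me'$, and it is a sum of root spaces for a maximal torus of $M$. By Lemma \ref{generic}, the vectors $m^ie'$ span $\fg_{-2}$ for generic $m$. Choose $g=mwu$ as in \eqref{g}, with $m$ generic in this sense. Then choose $a,b\in\Gamma_0$ by Lemma \ref{two}, and put
\[
\Gamma=\langle a,b,g\rangle,\qquad \fz=\fu_\Gamma\cap\fg_2,\qquad \fz^-=\fu^-_\Gamma\cap\fg_{-2}.
\]
We have $\Gamma\geq L(\Z)$, and so $e\in\fz$. Since $a$ acts on $\fg_2$ as $t^r$, the space $\fz$ is $H$-stable, and therefore admissible.

\medskip
{\it Claim: $\theta\fz\subset\fz^-$.}

\medskip
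Let us first deduce the theorem. Since $g\in\Gamma$, we have $\fz^-=g\fz=mw\fz$. By Lemma \ref{levi}(a), $\theta\fz=w\fz$. The Claim and a comparison of dimensions give
\[
w\fz=\fz^-=mw\fz.
\]
So $\fz^-$ is stable under $m$. It contains $e'$, and hence it is all of $\fg_{-2}$. Thus $\fz=\fg_2$. Since also $\fx\subset\fu_\Gamma$, Proposition \ref{criterion} shows that $\Gamma$ is arithmetic. It remains to prove the Claim.

\medskip
{\it Case 1. $H$ acts non-trivially on $\fg_2$.} Then $\fx\subset\fz$, so $L(\fz)$ contains $L$ and has real rank at least two. We have $\Gamma\geq(L(\fz)\cap U)(\Z)$ and $b\in L(\fz)\setminus P$. By Corollary \ref{one}, $\Gamma\geq L(\fz)(\Z)$, and the Claim follows.

\medskip
{\it Case 2. $H$ acts trivially on $\fg_2$.} Then $\fx\subset\fg_1$. Put $\fl_2=[\fx,\fx]\subset\fz$. The space $\theta\fl_2=\fl\cap\fg_{-2}$ is rational and lies in $\fz^-$. Let $\fy\subset\fg_2$ be its annihilator under the Killing form $B$. As $B(y,\theta y)<0$ for $y\neq0$, this is a rational complement to $\fl_2$. So it is enough to show that $\theta z\in\fz^-$ for each non-zero rational $z\in\fz\cap\fy$. After scaling, we may assume that $\exp z\in\Gamma$.

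Every non-zero rational subspace of $\fg_2$ is now admissible. Lemma \ref{levi}(a), applied to $\R z$ and to $\fy$, shows that $z'$ is a multiple of $\theta z$ and that $w_z\fy=\theta\fy$. Passing to annihilators gives $w_z\theta\fl_2=\fl_2$. Since $w_z^2$ acts trivially on $\fg_{\pm2}$, we get $w_z\fl_2=\theta\fl_2$. Thus the Lie algebra of $L'=w_zLw_z^{-1}$ contains $\theta\fl_2$.

The element $v=\exp z'$ is central in $U^-$, and $\exp z=vw_zv$. Hence
\[
\Gamma':=v^{-1}\Gamma v=(w_zv)\Gamma(w_zv)^{-1}.
\]
Recall that $\Gamma\geq(L\cap U^-)(\Z)$. The second expression for $\Gamma'$ shows that $\Gamma'\geq(L'\cap U)(\Z)$. The first shows that $\Gamma'$ contains a non-trivial element of $\exp(\theta\fl_2)\subset L'\cap U^-$. By Corollary \ref{one}, $\Gamma'\geq L'(\Z)$. As $v$ centralises $U^-$, it follows that $\Gamma\geq(L'\cap U^-)(\Z)$.

So $\fu^-_\Gamma$ contains $w_z\fx=[z',\fx]$, as well as $\theta\fx$. Let $x\in\fx$ be rational and non-zero. Then $x'\in\theta\fx$ and $[x,x']=2h$. Therefore $\fu^-_\Gamma$ contains
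\[
[[z',x],x']=[z',[x,x']]=[z',2h]=4z'.
\]
Hence $\theta z\in\fz^-$. This proves the Claim and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{BT}

\bibitem[B]{B} A. Borel, {\it Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[BT]{BT} A. Borel and J. Tits, Groupes r\'eductifs, Publ. Math. IH\'ES {\bf 27} (1965), 55--150.

\bibitem[Ma]{Ma} G. A. Margulis, {\it Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Me]{Me} C. Meiri, Generating pairs for finite index subgroups of $SL(n,\Z)$, arXiv:1511.07798.

\bibitem[R1]{R1} M. S. Raghunathan, {\it Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[R2]{R2} M. S. Raghunathan, A note on generators for arithmetic subgroups of algebraic groups, Pacific J. Math. {\bf 152} (1992), 365--373.

\bibitem[SV]{SV} R. Sharma and T. N. Venkataramana, Generators for arithmetic groups, arXiv:math/0409345; published as Generations for arithmetic groups, Geom. Dedicata {\bf 114} (2005), 103--146.

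\bibitem[T]{T} J. Tits, Syst\`emes g\'en\'erateurs de groupes de congruence, C. R. Acad. Sci. Paris S\'er. A {\bf 283} (1976), 693--695.

\bibitem[Va]{Va} L. N. Vaserstein, The structure of classical arithmetic groups of rank greater than one, Math. USSR Sbornik {\bf 20} (1973), 465--492.

\bibitem[V1]{V1} T. N. Venkataramana, On systems of generators of arithmetic subgroups of higher rank groups, Pacific J. Math. {\bf 166} (1994), 193--212.

\bibitem[V2]{V2} T. N. Venkataramana, Unipotent generators for arithmetic groups, arXiv:2201.00306.

\end{thebibliography}

\end{document}
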